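# Necessary and Sufficient Criteria for Exact Monte Carlo Stochastic Simulations of Bosonic Markovian Open Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

A bosonic Gorini–Kossakowski–Sudarshan–Lindblad (GKSL) equation is reproduced exactly by stochastic trajectories in phase space when its quasiprobability distribution obeys a Fokker–Planck equation with a positive-semidefinite diffusion matrix. Yoneya, Fujimoto, and Kawaguchi recently gave sufficient conditions for this, with non-interacting Hamiltonians and at most quadratic jump operators. We derive necessary and sufficient conditions for any number of modes, polynomial Hamiltonians and jump operators of any degree, and every ordering parameter $-1\le s\le1$. For the Wigner function, the higher-order terms vanish if and only if the equation describes quadrature measurements with Markovian feedback through quadratic Hamiltonians. The diffusion matrix is then automatically positive semidefinite, and every other equation in our setting creates Wigner negativity. The other orderings, including the P and Q functions, allow exact simulation only in a subclass, which we determine. Every cubic Hamiltonian becomes exactly simulable under suitable dissipation, whereas no Hamiltonian of higher degree does. Finally, deciding positivity of the diffusion matrix alone is shown to be coNP-hard, already for quadratic jump operators.

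## 1. Introduction

Phase-space methods turn the GKSL equation [1] into a partial differential equation for the Glauber–Sudarshan P, Wigner, or Husimi Q function [2,3]. Two obstacles separate this equation from a Monte Carlo simulation. It usually contains derivatives beyond second order, and its diffusion matrix may have negative eigenvalues.

Building on their path-integral formulation [4], Yoneya, Fujimoto, and Kawaguchi [5] gave sufficient conditions that remove each obstacle. Their Table 5 lists setups in which both are absent: a non-interacting Hamiltonian with Hermitian, or pairwise conjugate, jump operators of degree at most two. These conditions are not necessary. Moreover, their analysis of higher-order terms is limited to quadratic jump operators and treats the Hamiltonian and the dissipator separately.

Other special cases are known. Speed, Lyu, and Schubert [6] solved an exact Wigner diffusion with a Hermitian quadratic jump operator. For isolated systems, the truncation of the Q equation was studied by Drummond [7] and by Friederich and Tyagi [8]. Layton, Sagawa, and Funo [9] related Wigner positivity to positivity of a classical generator for jump operators that are functions of position, not necessarily polynomial. Pawula's theorem [10] says that a finite-order equation for a transition probability has order at most two, but does not identify the quantum generators with this property. Three questions remain:

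- Which GKSL equations can be simulated exactly by stochastic differential equations?
- Can another ordering succeed where the Wigner function fails?
- Is there an efficient test for positivity of the diffusion matrix alone?

In this work, we answer these questions for polynomial operators. The first answer, summarized in Table 1, is a class of Wiseman–Milburn feedback equations [11]. Those equations are well known; what we prove is that they exhaust the possibilities. They include interacting models in which third-order terms cancel between the Hamiltonian and the dissipator. The second answer is negative, and so is the third unless P = NP.

**Table 1.** Necessary and sufficient conditions. The terms are defined in Secs. 2 and 3.

| Ordering | Exact | Exact and feasible |
|---|---|---|
| $s=0$ | feedback form | feedback form |
| $0<\lvert s\rvert<1$ | passive feedback form | passive feedback form and Eq. (12) |
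| $s=1$ | degree in $\hat a^\dagger$ at most 1 for $\hat L_k$ and at most 2 for $\hat G$ | passive feedback form and Eq. (12) |
| $s=-1$ | the same with $\hat a$ in place of $\hat a^\dagger$ | passive feedback form and Eq. (12) |

Sections 2 and 3 fix the setting and review the phase-space equations. Section 4 determines when the higher-order terms vanish, and Sec. 5 determines when the resulting equation is a diffusion. Section 6 treats positivity without exactness, and Sec. 7 treats the high-occupancy limit. Examples and conclusions follow in Secs. 8 and 9. The proofs are in the appendices.

## 2. Target of this paper

### 2.1. GKSL equation

We set $\hbar=1$, absorb the rates into the jump operators, and write

$$
\frac{d\hat\rho}{dt}=\hat G\hat\rho+\hat\rho\hat G^\dagger+\sum_k\hat L_k\hat\rho\hat L_k^\dagger,\qquad \hat G=-i\hat H-\frac12\sum_k\hat L_k^\dagger\hat L_k. \tag{1}
$$

Two transformations leave this equation unchanged:

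- (T1) $\hat L_k\to\sum_lU_{kl}\hat L_l$ with $U$ unitary.
- (T2) $\hat L_k\to\hat L_k+c$ together with $\hat H\to\hat H-\frac i2(c^*\hat L_k-c\hat L_k^\dagger)$.

### 2.2. Setup

There are $M$ modes and finitely many jump operators. The operators $\hat H=\hat H^\dagger$ and $\hat L_k$ are arbitrary polynomials in $\hat a_m$ and $\hat a_m^\dagger$.

We say that Eq. (1) has **feedback form** if (T1) and (T2) bring it to

$$
\hat L_k=\hat F_k+i\hat Y_k,\qquad \hat H=\hat H'+\frac12\sum_k[\hat F_k,\hat Y_k]_+ . \tag{2}
$$

Here $\hat F_k$ and $\hat H'$ are Hermitian of degree at most two, and $\hat Y_k$ is Hermitian and homogeneous linear, possibly zero. The form is **passive** if no $\hat F_k$ contains $\hat a\hat a$ or $\hat a^\dagger\hat a^\dagger$ terms. Such terms are still allowed in $\hat H'$.

Equation (2) describes continuous measurement of the quadrature $\hat Y_k$, with the signal multiplying the Hamiltonian $\hat F_k$ [11]. It includes all equations with a quadratic Hamiltonian and linear or Hermitian quadratic jump operators.

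## 3. Review of the phase-space representation

### 3.1. Mapping to phase space

An operator $\hat A$ is represented by its $s$-ordered symbol $A(z)$, where $z=(\alpha,\alpha^*)$. Expectation values are $\int AW_s\,d^{2M}\alpha/\pi^M$, and $W_1,W_0,W_{-1}$ are the P, Wigner, and Q functions [3]. With $p=(1+s)/2$ and $q=(1-s)/2$, operator products become

$$
A\star B=A\exp\left(p\overleftarrow{\partial}_{\alpha}\cdot\overrightarrow{\partial}_{\alpha^*}-q\overleftarrow{\partial}_{\alpha^*}\cdot\overrightarrow{\partial}_{\alpha}\right)B. \tag{3}
$$

We treat symbols as polynomials in $2M$ independent variables $z_\mu$ and use the following notation:

- $\bar A$ is the symbol of $\hat A^\dagger$, and $A$ is called real if $\bar A=A$.
- $A^{(j,l)}$ is the part of degree $j$ in $\alpha^*$ and degree $l$ in $\alpha$.
- $A(\eta)=A(\eta,\eta^*)$ and $\partial_\eta=\eta\cdot\partial_\alpha+\eta^*\cdot\partial_{\alpha^*}$.

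### 3.2. Equations of motion

The Heisenberg generator $\hat X\mapsto\hat G^\dagger\hat X+\hat X\hat G+\sum_k\hat L_k^\dagger\hat X\hat L_k$ acts on symbols as a differential operator $\mathcal M_s$, and $\partial_tW_s=\mathcal M_s^{\rm T}W_s$. Define $\sigma_s$ by $\mathcal M_se_\eta=\sigma_s(z,\eta)e_\eta$, where $e_\eta=\exp(\eta\cdot\alpha^*-\eta^*\cdot\alpha)$. Equation (3) gives

$$
\sigma_s=(e^{\Phi}K)(z+u^+,z-u^-),\qquad u^+=(p\eta,q\eta^*),\quad u^-=(q\eta,p\eta^*), \tag{4}
$$

$$
K(x,y)=\bar G(x)+G(y)+\sum_k\bar L_k(x)L_k(y). \tag{5}
$$

Here $\Phi$ is the exponent in Eq. (3), with the left derivatives acting on $x$ and the right derivatives on $y$. The function $-i\sigma_s$ is the Lagrangian of Ref. [5] without its kinetic term, and $\eta$ is the quantum field.

Let $\sigma_s^{(2)}$ be the part of $\sigma_s$ quadratic in $(\eta,\eta^*)$. The diffusion matrix of Ref. [5] corresponds to the real quadratic form

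$$
D_s(\alpha;\eta)=-2\sigma_s^{(2)}. \tag{6}
$$

We call the second-order description **exact** if $\sigma_s$ has degree at most two in $(\eta,\eta^*)$. We call it **feasible** if $D_s\ge0$ for all $\alpha,\eta\in\mathbb C^M$.

## 4. Higher-order contributions of quantum fluctuations

### 4.1. Conditions for exactness

**Theorem 1.**

(a) For $s=0$, the description is exact if and only if Eq. (1) has feedback form.

(b) For $0<|s|<1$, it is exact if and only if Eq. (1) has passive feedback form.

(c) For $s=1$, it is exact if and only if, in the creation operators, every $\hat L_k$ has degree at most one and $\hat G$ has degree at most two. For $s=-1$, the same holds with annihilation operators. In both cases, exactness forces $\deg\hat L_k\le2$ and $\deg\hat H\le4$.

The proof is in Appendix B. No cancellation among the terms of Eq. (1) can compensate for a jump operator of degree three or more.

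Part (c) also shows that entry (4–ii) in Table 4 of Ref. [5] needs a restriction on the linear term. For $\hat L=\hat a^2+\hat a^\dagger$ and $\hat H=0$, the operator $\hat G$ contains $\hat a^{\dagger3}$, so a third derivative survives.

### 4.2. Test for the feedback form

Let $Q_k$ and $\ell_k$ be the quadratic and linear parts of $L_k$. Expand $Q_k=\sum_aC_{ka}E_a$ in a basis of real quadratic forms. Then Eq. (1) has feedback form if and only if

$$
\deg L_k\le2,\qquad C^\dagger C\ \text{is real},\qquad \deg\Big(H-\operatorname{Im}\sum_k\bar Q_k\ell_k\Big)\le2 . \tag{7}
$$

Indeed, these conditions hold for Eq. (2) and are invariant under (T1) and (T2). Conversely, if $C^\dagger C$ is real, (T1) makes every $Q_k$ real (see the proof of Lemma 2). The last condition then gives Eq. (2).

## 5. Feasibility of the exact simulation

### 5.1. Necessary and sufficient conditions

For any Hermitian $\hat F_k,\hat Y_k,\hat H'$, expanding the products shows that the Heisenberg generator of Eq. (2) is

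$$
i[\hat H',\hat X]+\sum_k\left(-\tfrac12[\hat F_k,[\hat F_k,\hat X]]-\tfrac12[\hat Y_k,[\hat Y_k,\hat X]]+i[\hat Y_k,[\hat F_k,\hat X]]_+\right). \tag{8}
$$

For Hermitian $\hat F$ of degree at most two and linear $\hat Y$, Eq. (4) gives the multipliers of $e_\eta$:

$$
i[\hat F,\cdot\,]\ \to\ i\partial_\eta F-2s\operatorname{Im}F^{(0,2)}(\eta),\qquad [\hat Y,\cdot\,]_+\ \to\ 2Y(z)-isY(i\eta). \tag{9}
$$

Suppose that $s=0$ or that the form is passive. Then $i[\hat F_k,\cdot\,]$ is the vector field $V_{F_k}$, where $V_F=i(\partial_\alpha F\cdot\partial_{\alpha^*}-\partial_{\alpha^*}F\cdot\partial_\alpha)$. Multiplying the highest-order parts in Eq. (8), we obtain

$$
D_s=\sum_k\left[(\partial_\eta F_k)^2+Y_k(\eta)^2-2sY_k(i\eta)\,\partial_\eta F_k\right]+4s\operatorname{Im}H'^{(0,2)}(\eta). \tag{10}
$$

**Theorem 2.**

(a) For $s=0$, the description is exact and feasible if and only if Eq. (1) has feedback form. The corresponding Stratonovich equation, with independent real Wiener processes $\mathcal W_k,\mathcal W_k'$, is

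$$
i\,d\alpha_m=\frac{\partial H'}{\partial\alpha_m^*}dt+\sum_k\left[\frac{\partial F_k}{\partial\alpha_m^*}\circ(2Y_k\,dt+d\mathcal W_k)+\frac{\partial Y_k}{\partial\alpha_m^*}\,d\mathcal W'_k\right]. \tag{11}
$$

(b) For $0<|s|\le1$, it is exact and feasible if and only if Eq. (1) has passive feedback form and, for every $\eta$,

$$
\min_\alpha\sum_k\left[\partial_\eta F_k(\alpha)-sY_k(i\eta)\right]^2+\sum_k\left[Y_k(\eta)^2-s^2Y_k(i\eta)^2\right]+4s\operatorname{Im}H'^{(0,2)}(\eta)\ge0. \tag{12}
$$

The proof is in Appendix C. The minimization in Eq. (12) is a linear least-squares problem. If every $\hat L_k$ in Eq. (2) is homogeneous, the minimum lies at $\alpha=0$, and Eq. (12) is positivity of a single constant matrix.

**Corollary.**

(i) The set of $s$ for which the description is exact and feasible is either empty or an interval containing $0$.

(ii) A Hamiltonian admits jump operators and an ordering with an exact and feasible description if and only if its degree is at most three.

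Statement (i) holds because Eq. (10) is affine in $s$ and non-negative at $s=0$. In (ii), necessity follows from Eq. (2). Sufficiency follows because every real cubic form is a sum of products of real quadratic and real linear forms. In particular, no polynomial dissipation makes the interacting Bose–Hubbard model exactly simulable, for any $s$.

### 5.2. Positivity of the Wigner function

Exactness was defined as a property of the generator. We now relate it to states. Call a solution *regular* if $t\mapsto W_0(t)$ is continuously differentiable with values in the Schwartz space.

**Theorem 3.**

(a) If Eq. (1) does not have feedback form, there is a density operator with a non-negative Schwartz Wigner function such that $W_0=0$ and $\partial_tW_0<0$ at some point.

(b) If Eq. (1) has feedback form, every regular solution with $W_0(0)\ge0$ stays non-negative. If, in addition, Eq. (11) does not explode and $\alpha(0)$ is sampled from $W_0(0)/\pi^M$, then $\alpha(t)$ has density $W_0(t)/\pi^M$. Explosion never occurs in the passive case.

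The proof is in Appendix D. Part (a) is in the spirit of Pawula's theorem [10], but it uses physical states instead of point masses. It shows that outside the feedback class no classical Markov process reproduces the Wigner dynamics, even with non-Gaussian noise.

## 6. Feasibility of the second-order approximation

We now drop exactness. For $s=0$, the shifts in Eq. (4) are $\pm\frac12(\eta,\eta^*)$, and expansion to second order gives

$$
D_0=\sum_k\partial_\eta\bar L_k\star\partial_\eta L_k,
$$

in agreement with Ref. [5].

Assume $\deg L_k\le2$, and let $\Gamma$ be the quadratic part of the symbol of $\sum_k[\hat L_k^\dagger,\hat L_k]$. This symbol is $\sum_k\{\bar L_k,L_k\}$, where $\{f,g\}=\partial_\alpha f\cdot\partial_{\alpha^*}g-\partial_{\alpha^*}f\cdot\partial_\alpha g$. Applying $\partial_\eta^2$ gives $\Gamma(\eta)=\sum_k\{\partial_\eta\bar L_k,\partial_\eta L_k\}$. Since $f\star g=fg+\frac12\{f,g\}$ for affine $f$ and $g$, we find

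$$
D_0=\sum_k|\partial_\eta L_k|^2+\tfrac12\Gamma(\eta). \tag{13}
$$

The sufficient condition of Ref. [5] is $\Gamma=0$. If each $\hat L_k$ is homogeneous, Eq. (13) is smallest at $\alpha=0$. Feasibility is then equivalent to

$$
\sum_k|\ell_k(\eta)|^2+\tfrac12\Gamma(\eta)\ge0\quad\text{for all }\eta. \tag{14}
$$

This is an eigenvalue test. The situation changes when one jump operator may contain both linear and quadratic terms.

**Theorem 4.** Deciding feasibility is coNP-hard in each of the following settings, even with coefficients drawn from a fixed finite set:

(a) $s=0$, $\hat H=0$, and $\deg\hat L_k\le2$.

(b) Any fixed $s\neq0$, with Eq. (1) in passive feedback form.

The proof is in Appendix E. Hardness of general biquadratic optimization is known [12]. Theorem 4 shows that it persists for the constrained forms generated by GKSL equations. Unless P = NP, the inequality (12) therefore cannot be replaced by a polynomial-time test. In contrast, exact Wigner simulability is decided by the elementary test (7).

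## 7. Drift in the high-occupancy limit

Reference [5] identifies a breakdown of the mean-field approximation through its condition (c). This condition requires the two leading orders of the dissipative drift

$$
\mathcal K_m=\sum_k\left(\bar L_k\star\partial_{\alpha_m^*}L_k-\partial_{\alpha_m^*}\bar L_k\star L_k\right)
$$

to vanish. That work leaves open which further sets of jump operators satisfy it. In degree two, the answer is as follows.

**Proposition.** Suppose the largest degree of the jump operators is two. The cubic and quadratic parts of all $\mathcal K_m$ vanish if and only if (T1) and (T2) make every nonlinear jump operator Hermitian.

The proof is in Appendix F. New solutions appear in degree three. For $\hat L_1=\hat a^3$ and $\hat L_2=\sqrt3\,\hat a^{\dagger2}\hat a$, the leading contributions to $\mathcal K$ are $-3\alpha^3\alpha^{*2}$ and $+3\alpha^3\alpha^{*2}$, and there are no quartic terms. The span of these operators is not closed under conjugation, so they cannot be made Hermitian.

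## 8. Analytical examples

### 8.1. Radiation-pressure interaction

For real $g,\kappa\ne0$, consider

$$
\hat H=\omega_a\hat a^\dagger\hat a+\omega_b\hat b^\dagger\hat b+g\kappa\,\hat a^\dagger\hat a(\hat b+\hat b^\dagger),\qquad \hat L=g\,\hat a^\dagger\hat a+i\kappa(\hat b+\hat b^\dagger).
$$

The Hamiltonian and the dissipator each generate third derivatives of the Wigner function, so the conditions of Ref. [5] for exactness fail. Together, however, they have passive feedback form, and the exact trajectories obey

$$
i\,d\alpha=\left[\omega_a+2g\kappa(\beta+\beta^*)\right]\alpha\,dt+g\alpha\circ d\mathcal W,\qquad i\,d\beta=\omega_b\beta\,dt+\kappa\,d\mathcal W'.
$$

Now add the jump operators $\sqrt{\gamma_-}\,\hat b$ and $\sqrt{\gamma_+}\,\hat b^\dagger$. They contribute $[(1-s)\gamma_-+(1+s)\gamma_+]|\eta_b|^2$ to $D_s$. By Eq. (12), the description is exact and feasible precisely when

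$$
(1-s)\gamma_-+(1+s)\gamma_+\ge4s^2\kappa^2 .
$$

Thus even the P function of this interacting model follows an exact diffusion once $\gamma_+\ge2\kappa^2$.

### 8.2. Incoherent hopping on a network

Take hopping operators $\sqrt{\gamma_{mn}}\,\hat a_n^\dagger\hat a_m$ for $m\ne n$, losses $\sqrt{\kappa_m}\,\hat a_m$, and any Hamiltonian. Here $\Gamma=\sum_{m,n}\gamma_{mn}(|\eta_m|^2-|\eta_n|^2)$. By Eq. (14), the Wigner approximation is feasible if and only if

$$
2\kappa_m\ge\sum_n(\gamma_{nm}-\gamma_{mn})\quad\text{for every }m.
$$

By Eq. (7), it is exact if and only if $\gamma_{mn}=\gamma_{nm}$ and $\deg\hat H\le2$.

## 9. Summary and conclusions

We have classified the polynomial bosonic GKSL equations whose $s$-ordered dynamics is exactly a diffusion. For the Wigner function, three properties coincide: absence of higher derivatives, feedback form, and absence of negativity generation. No other ordering enlarges the exactly simulable class. Positivity of the truncated diffusion matrix is a harder question, being coNP-hard already for quadratic jump operators.

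The classification does not cover non-polynomial operators or enlarged phase spaces such as the positive-P representation. Theorem 3(b) concerns regular solutions, whose existence we have not addressed. A classification of the jump operators of degree three or more that satisfy condition (c) of Ref. [5] also remains open.

## Appendix A. Two algebraic lemmas

**Lemma 1.** Let $R_k,Q_k$ be quadratic forms with $\sum_k(R_k\partial_\mu Q_k-Q_k\partial_\mu R_k)=0$ for all $\mu$. Then

$$
\sum_kR_k(x)Q_k(y)=\sum_kR_k(y)Q_k(x).
$$

*Proof.* Let $f(x,y)$ be the difference of the two sides. For fixed $x$, it is a quadratic form in $y$ whose gradient vanishes at $y=x$. Hence $f(x,y+tx)=f(x,y)$ for all $t$. By antisymmetry, also $f(x+ty,y)=f(x,y)$. Therefore

$$
f(x,y)=f(x,x+y)=f(-y,x+y)=f(-y,x)=f(y,x)=-f(x,y),
$$

so $f=0$. ∎

**Lemma 2.** If $\sum_k(\bar Q_k\partial_\mu Q_k-Q_k\partial_\mu\bar Q_k)=0$ for all $\mu$, then (T1) makes the nonzero $Q_k$ real and linearly independent.

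*Proof.* By Lemma 1, the matrix $C^\dagger C$ of Sec. 4.2 is symmetric, and hence real. Write it as $C'^{\rm T}C'$, where $C'$ is real, has the same size as $C$, and has linearly independent nonzero rows. Since $C^\dagger C=C'^\dagger C'$, there is a unitary $U$ with $UC=C'$. ∎

## Appendix B. Proof of Theorem 1

Call a polynomial in $(x,y)$ *admissible* if it has degree at most two in $(\eta,\eta^*)$ after the substitution $x=z+u^+$, $y=z-u^-$. Equivalently, it is annihilated by every product of three derivatives along the subspace of vectors $(u^+,-u^-)$.

Admissibility is therefore inherited by partial derivatives and homogeneous components, and is preserved by $e^{\pm\Phi}$. In particular, exactness is equivalent to admissibility of $K$. Also, an admissible homogeneous polynomial of degree at least three vanishes at $z=0$.

### B.1. The case $|s|<1$

Sufficiency follows from Eqs. (8) and (9). We prove necessity in three steps, using $p,q>0$.

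**Step 1: the jump operators are at most quadratic.** Let $d$ be their largest degree, and let $P_k$ be the degree-$d$ part of $L_k$. Suppose $d\ge3$. For each $\mu$, the polynomial

$$
\sum_k\overline{\partial_\mu P_k}(x)\,\partial_\mu P_k(y)
$$

is a homogeneous component of a mixed second derivative of $K$. It is admissible and has degree $2d-2\ge4$, so it vanishes at $z=0$.

For any polynomial $f$ and $\eta\in\mathbb C^M$, we have $\bar f(u^+)=f(u^-)^*$. Hence $\sum_k|\partial_\mu P_k(u^-)|^2=0$ for all $\eta$. Since $p,q>0$, every $\partial_\mu P_k$ vanishes identically, which is a contradiction.

**Step 2: the quadratic parts can be made real.** The quartic parts of $G$ and $K$ are

$$
G_4=-iH_4-\tfrac12\sum_k\bar Q_kQ_k,\qquad K_4=\bar G_4(x)+G_4(y)+\sum_k\bar Q_k(x)Q_k(y). \tag{B1}
$$

Each $\partial K_4/\partial y_\mu$ is an admissible cubic, so it vanishes at $(u^+,-u^-)$. Put $\tau=p/q$ and $R_k(\alpha,\alpha^*)=\bar Q_k(\tau\alpha,\alpha^*/\tau)$, so that $\bar Q_k(u^+)=R_k(u^-)$. We obtain

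$$
\partial_\mu G_4=-\sum_kR_k\partial_\mu Q_k .
$$

Euler's identity gives $G_4=-\frac12\sum_kR_kQ_k$. Differentiating this and comparing, we find

$$
\sum_k(R_k\partial_\mu Q_k-Q_k\partial_\mu R_k)=0. \tag{B2}
$$

If $s=0$, then $R_k=\bar Q_k$. If $s\ne0$, set $A_-=\sum_k|Q_k^{(0,2)}|^2$ and $A_+=\sum_k|Q_k^{(2,0)}|^2$. We derive two relations between them.

First, apply Lemma 1 to Eq. (B2). Retain the terms quadratic in the starred components of $x$ and in the unstarred components of $y$, and set $x=y$. This gives

$$
\tau^{-2}A_-=\tau^2A_+ .
$$

Second, compare the real parts of the $(2,2)$ components of the two expressions for $G_4$. This gives

$$
\tau^{-2}A_-+\tau^2A_+=A_-+A_+ .
$$

Together these imply $(\tau^2-1)^2A_+=0$. Since $\tau\ne1$, we have $A_+=A_-=0$. Thus $Q_k=Q_k^{(1,1)}$, and again $R_k=\bar Q_k$.

Lemma 2 now applies in both cases. After (T1) and (T2), $\hat L_k=\hat F_k+i\hat Y_k$ as in Eq. (2), with passive $\hat F_k$ if $s\neq0$.

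**Step 3: the Hamiltonian.** Define $\hat H'$ by Eq. (2). The sum in Eq. (8) has order at most two, so $i[\hat H',\cdot\,]$ must also have order at most two. Its multiplier is $i[H'(z+u^+)-H'(z-u^-)]$. For $j+l=3$, the term of degree $j$ in $\eta$ and $l$ in $\eta^*$ is

$$
\frac{i(p^jq^l+q^jp^l)}{j!\,l!}(\eta\cdot\partial_\alpha)^j(\eta^*\cdot\partial_{\alpha^*})^lH'.
$$

The prefactors are nonzero. All third derivatives of $H'$ therefore vanish, which proves (a) and (b).

### B.2. The case $s=\pm1$

For $s=1$, we have $x=(\alpha+\eta,\alpha^*)$ and $y=(\alpha,\alpha^*-\eta^*)$. The part of $K$ of degree two in both $\eta$ and $\eta^*$ is

$$
\tfrac14\sum_k|(\eta^*\cdot\partial_{\alpha^*})^2L_k|^2 .
$$

Exactness thus requires each $L_k$ to be affine in $\alpha^*$. Given this, the sum in Eq. (5) is admissible. The remaining terms are admissible precisely when $G$ has degree at most two in $\alpha^*$.

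Suppose the largest degree of the $L_k$ is $d\ge3$. The $(d,d)$ component of $-(G+\bar G)=\sum_k\bar L_k\star L_k$ is then $\sum_k\sum_{j+l=d}|L_k^{(j,l)}|^2\ne0$. This contradicts $G^{(d,d)}=0$, so $\deg L_k\le2$.

For $j+l\ge5$, we now have $G^{(j,l)}=-iH^{(j,l)}$. This vanishes for $j\ge3$, and by Hermiticity also for $l\ge3$. Hence $\deg H\le4$.

For $s=-1$, interchange the starred and unstarred variables. ∎

## Appendix C. Proof of Theorem 2

For $s=0$, Eqs. (8) and (9) give

$$
\mathcal M_0=V_{H'}+\sum_k\left(\tfrac12V_{F_k}^2+\tfrac12V_{Y_k}^2+2Y_kV_{F_k}\right).
$$

This is the generator of Eq. (11). Together with Theorem 1, this proves (a).

For a passive feedback form, completing the square in Eq. (10) shows that feasibility is equivalent to Eq. (12). By Theorem 1(b), it remains only to show that exactness and feasibility at $s=\pm1$ force passive feedback form.

Take $s=1$. By Theorem 1(c), $Q_k=B_k+g_k$ with $B_k=Q_k^{(1,1)}$ and $g_k=Q_k^{(0,2)}$, and $K$ has degree at most four. Since $\Phi$ lowers the degree, the part of $D_1$ quadratic in $z$ comes from $K_4$ alone. By Eq. (B1), this part is

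$$
2\sum_k|B_k(\alpha,\eta^*)|^2-4\operatorname{Re}G^{(2,2)}(\alpha,\eta^*).
$$

It must be non-negative, as one sees by scaling $\alpha$ to infinity. Rotating the phase of $\eta$, we obtain

$$
\sum_k|B_k(\alpha,\eta^*)|^2\ge\left|\Big(\sum_k\bar B_kB_k+\sum_k\bar g_kg_k+2iH^{(2,2)}\Big)(\alpha,\eta^*)\right| . \tag{C1}
$$

At $\eta=\alpha$, the expression inside the modulus has real part $\sum_k(|B_k|^2+|g_k|^2)$ and imaginary part $2H^{(2,2)}$. Hence $g_k=0$ and $H^{(2,2)}=0$.

Consequently, the function

$$
\phi(\eta)=\sum_k|B_k(\alpha,\eta^*)|^2-\operatorname{Re}\sum_k(\bar B_kB_k)(\alpha,\eta^*)
$$

is non-negative and vanishes at $\eta=\alpha$. Its derivative there must vanish:

$$
0=\frac{\partial\phi}{\partial\eta_m^*}\bigg|_{\eta=\alpha}=\frac12\sum_k\left(\bar B_k\partial_{\alpha_m^*}B_k-B_k\partial_{\alpha_m^*}\bar B_k\right).
$$

This identity and its conjugate are the hypothesis of Lemma 2. We may therefore write $\hat L_k=\hat F_k+i\hat Y_k$ with passive $\hat F_k$, and define $\hat H'$ by Eq. (2).

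As in Step 3 of Appendix B, $i[\hat H',\cdot\,]$ has order at most two. At $s=1$, this means that $H'$ has degree at most two in each of $\alpha$ and $\alpha^*$. Also $H'^{(2,2)}=H^{(2,2)}=0$. The only terms of $H'$ beyond degree two are thus $h+\bar h$, where $h=H'^{(2,1)}$. They add $-4\operatorname{Im}h(\alpha,\eta^*)$ to Eq. (10).

Set $\alpha=it\eta$ with $t$ real. Then $\partial_\eta B_k=B_k(\eta,\alpha^*)+B_k(\alpha,\eta^*)=0$, and so

$$
D_1(it\eta;\eta)=D_1(0;\eta)-4t\operatorname{Re}h(\eta,\eta^*).
$$

Non-negativity for all $t$ requires $\operatorname{Re}h(\eta,\eta^*)=0$. Replacing $\eta$ by $i\eta$ shows that the imaginary part also vanishes. Hence $h=0$, and Eq. (1) has passive feedback form.

For $s=-1$, the same argument applies with the starred and unstarred variables interchanged. ∎

## Appendix D. Proof of Theorem 3

### D.1. Generation of negativity

By Theorem 1, $\mathcal M_0^{\rm T}$ has order $n\ge3$. After a displacement, we may assume that its order-$n$ part is nonzero at the origin.

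Let $\hat N$ be the total number operator. For $0<\epsilon<2$, the function $e^{-\epsilon|\alpha|^2}$ is the Weyl symbol of the unnormalized thermal state $f_\epsilon(\hat N)$, where

$$
f_\epsilon(N)=(1-\epsilon/2)^N(1+\epsilon/2)^{-N-M}.
$$

Thus $|\alpha|^{2n}e^{-\epsilon|\alpha|^2}$ is the symbol of $(-\partial_\epsilon)^nf_\epsilon(\hat N)=r_\epsilon(\hat N)f_\epsilon(\hat N)$. Here $r_\epsilon$ is a polynomial of degree $n$ whose coefficients are continuous in $\epsilon$.

The function

$$
\log f_{-t}(N)=2N\operatorname{artanh}(t/2)-M\log(1-t/2)
$$

has non-negative Taylor coefficients in $t$, and its linear coefficient is $N+M/2$. Hence $r_0(N)\ge(N+M/2)^n$. We may therefore fix a small $\epsilon>0$ such that $r_\epsilon(N)\ge c(1+N)^n$ for all $N\ge0$, with $c>0$.

Now consider

$$
W=\left(|\alpha|^2+P+\lambda|\alpha|^{2n}\right)e^{-\epsilon|\alpha|^2},
$$

where $P$ is real and homogeneous of degree $n$. The value $(\mathcal M_0^{\rm T}W)(0)$ does not depend on $\lambda$, and it is a nonconstant affine function of $P$. Choose $P$ to make it negative. We have $W(0)=0$, and $W\ge0$ for large $\lambda$ because $2<n<2n$.

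It remains to show that $W$ represents a positive operator. Put $\hat R=f_\epsilon(\hat N)^{1/2}$. Multiplying a Weyl symbol by $\alpha_m$ or $\alpha_m^*$ corresponds to half an anticommutator with $\hat a_m$ or $\hat a_m^\dagger$. These operators commute with $\hat R$ up to constant factors.

It follows that $(|\alpha|^2+P)e^{-\epsilon|\alpha|^2}$ is the symbol of $\hat R\hat Z\hat R$, with $\hat Z$ a Hermitian polynomial of degree at most $n$. On finite combinations of Fock states, $\hat Z\ge-c'(1+\hat N)^n$ for some $c'$. Thus $W$ is the symbol of

$$
\hat R\,[\hat Z+\lambda r_\epsilon(\hat N)]\,\hat R,
$$

which is trace class and is positive for $\lambda>c'/c$. Normalizing it proves (a).

### D.2. Representation by trajectories

Let $\chi$ be smooth, compactly supported, and equal to one on the unit ball, and put $\chi_R(\alpha)=\chi(\alpha/R)$. In the Itô form of Eq. (11), multiply the drift by $\chi_R^2$ and the noise by $\chi_R$. The resulting process $\alpha^R$ has generator $\chi_R^2\mathcal M_0$. It agrees with $\alpha$ until it leaves the ball of radius $R$.

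For $f\in C_c^\infty$, set $v_R(t,\alpha)=\mathbb E_\alpha f(\alpha^R(t))$. The coefficients are smooth and compactly supported, so $v_R$ is a smooth, compactly supported solution of $\partial_tv_R=\chi_R^2\mathcal M_0v_R$ [13]. Also $|v_R|\le\|f\|_\infty$. Integration by parts gives

$$
\frac d{dt}\int v_R(T-t)W_0(t)=\int v_R(T-t)\,\mathcal M_0^{\rm T}\left[(1-\chi_R^2)W_0(t)\right].
$$

The solution is regular and $\mathcal M_0$ has polynomial coefficients. The right side therefore tends to zero as $R\to\infty$, uniformly on $[0,T]$. Hence

$$
\int fW_0(T)=\lim_{R\to\infty}\int v_R(T)W_0(0).
$$

Taking $f\ge0$ proves that non-negativity is preserved. If there is no explosion, then $v_R(T,\alpha)\to\mathbb E_\alpha f(\alpha(T))$, and dominated convergence identifies the density.

In the passive case, $V_{Q_k}|\alpha|^2=0$, so $\mathcal M_0|\alpha|^2\le c(1+|\alpha|^2)$ for some constant $c$. Itô's formula and Grönwall's inequality then bound the second moment, stopped at the exit from any ball, uniformly in the radius. This excludes explosion. ∎

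## Appendix E. Proof of Theorem 4

We reduce from positive 1-in-3 satisfiability, which is NP-complete [14]. Given triples $(i,j,l)$ of indices in $\{1,\dots,n\}$, this problem asks for signs $\varepsilon_i=\pm1$ with $\varepsilon_i+\varepsilon_j+\varepsilon_l+1=0$ for every triple.

Use modes $\alpha_0,\dots,\alpha_n,\beta_1,\dots,\beta_n$, with quantum fields $\eta_0,\dots,\eta_n,\zeta_1,\dots,\zeta_n$. For each polynomial $B$ below, introduce two Hermitian jump operators with symbols $\operatorname{Re}B$ and $\operatorname{Im}B$. The index $i$ runs over $1,\dots,n$, and the last row runs over the triples.

| Row | $B$ | $\partial_\eta B$ |
|---|---|---|
| 1 | $\alpha_0^*\alpha_0$ | $2\operatorname{Re}(\eta_0^*\alpha_0)$ |
| 2 | $\alpha_0^*\alpha_i$ | $\eta_0^*\alpha_i+\alpha_0^*\eta_i$ |
| 3 | $\beta_i$ | $\zeta_i$ |
| 4 | $\alpha_0\beta_i^*-\alpha_i$ | $\eta_0\beta_i^*+\alpha_0\zeta_i^*-\eta_i$ |
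| 5 | $\alpha_i\beta_i^*-\alpha_0$ | $\eta_i\beta_i^*+\alpha_i\zeta_i^*-\eta_0$ |
| 6 | $\alpha_i+\alpha_j+\alpha_l+\alpha_0$ | $\eta_i+\eta_j+\eta_l+\eta_0$ |

These operators are passive. By Eq. (10), they contribute $S=\sum_B|\partial_\eta B|^2$ to $D_s$ for every $s$.

**Satisfiable instances.** For any $\eta_0$, choose $\eta_i=\varepsilon_i\eta_0$, $\beta_i=\varepsilon_i$, and $\alpha_0=\alpha_i=\zeta_i=0$. Then $S=0$.

**Unsatisfiable instances.** We claim that $S\ge\delta^2|\eta_0|^2$ everywhere, with $\delta=1/8$. Suppose not.

The form $S$ is quadratic in the quantum fields. It is also invariant under a common phase rotation of $\alpha_0,\dots,\alpha_n,\eta_0,\dots,\eta_n$. We may therefore take $\eta_0=1$. Each row is unchanged by $(\alpha,\beta)\to(\alpha,\beta)+it(\eta,\zeta)$ for real $t$, so we may also take $\alpha_0$ real.

Every entry in the last column now has modulus less than $\delta$. Rows 1–4 give, in order,

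$$
|\alpha_0|<\delta/2,\qquad|\alpha_i|<\delta(1+|\eta_i|),\qquad|\zeta_i|<\delta,\qquad|\beta_i^*-\eta_i|<2\delta .
$$

Row 5 then yields

$$
|\eta_i^2-1|<2\delta|\eta_i|+\delta+\delta^2(1+|\eta_i|)\le3\delta(1+|\eta_i|).
$$

Choose $\varepsilon_i$ with $\varepsilon_i\operatorname{Re}\eta_i\ge0$. Then $|\eta_i+\varepsilon_i|\ge(1+|\eta_i|)/\sqrt2$, so $|\eta_i-\varepsilon_i|<5\delta$. Row 6 gives

$$
|\varepsilon_i+\varepsilon_j+\varepsilon_l+1|<16\delta=2 .
$$

The left side is an even integer, so it vanishes for every triple. This contradicts unsatisfiability and proves the claim.

**Completion of the reduction.** For (a), add the jump operator $\hat a_0^2/16$. By Eq. (13),

$$
D_0=S+\tfrac1{64}|\eta_0|^2\left(|\alpha_0|^2-\tfrac12\right).
$$

For (b), instead add the Hamiltonian $(\hat a_0^2+\hat a_0^{\dagger2})/256$. By Eq. (10),

$$
D_s=S+\tfrac{s}{64}\operatorname{Im}(\eta_0^2).
$$

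In each case, the form is non-negative everywhere if the instance is unsatisfiable. If the instance is satisfiable, the form is negative at the point constructed above, for a suitable $\eta_0$. The construction has linear size. ∎

## Appendix F. Proof of the Proposition

Corrections from the star product and constant terms in $L_k$ affect $\mathcal K_m$ only in degree at most one. Vanishing of the cubic parts, together with their conjugates, is the hypothesis of Lemma 2. We may thus write $L_k=F_k+iY_k$, with the nonzero $Q_k$ real and linearly independent.

Vanishing of the quadratic parts and their conjugates now reads

$$
\sum_k(Q_k\partial_\mu Y_k-Y_k\partial_\mu Q_k)=0\quad\text{for all }\mu .
$$

Contracting with $z_\mu$ gives $\sum_kQ_kY_k=0$. Differentiating this identity and adding the previous one gives $\sum_kQ_k\partial_\mu Y_k=0$. The coefficients $\partial_\mu Y_k$ are constants, so $Y_k=0$ whenever $Q_k\ne0$. The converse follows by substitution. ∎

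## References

[1] V. Gorini, A. Kossakowski, E. C. G. Sudarshan, J. Math. Phys. 17 (1976) 821; G. Lindblad, Commun. Math. Phys. 48 (1976) 119.

[2] C. W. Gardiner, P. Zoller, *Quantum Noise*, Springer, 2000.

[3] K. E. Cahill, R. J. Glauber, Phys. Rev. 177 (1969) 1857 and 1882.

[4] T. Yoneya, K. Fujimoto, Y. Kawaguchi, Path-integral formulation of truncated Wigner approximation for bosonic Markovian open quantum systems, arXiv:2405.11173.

[5] T. Yoneya, K. Fujimoto, Y. Kawaguchi, Criteria for feasible Monte Carlo stochastic simulations of bosonic Markovian open quantum dynamics, arXiv:2608.06056.

[6] D. Speed, W. Lyu, R. Schubert, Beyond Gaussian quantum channels: A model case, arXiv:2305.08467.

[7] P. D. Drummond, Phys. Rev. Research 3 (2021) 013240.

[8] S. Friederich, M. Tyagi, Can quantum field theory be recovered from time-symmetric stochastic mechanics? Part I: Generalizing the Liouville equation, arXiv:2603.20399.

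[9] I. Layton, T. Sagawa, K. Funo, Fundamental bound on Wigner negativity generation from environmental collisions, arXiv:2610.32315.

[10] R. F. Pawula, Phys. Rev. 162 (1967) 186.

[11] H. M. Wiseman, G. J. Milburn, Phys. Rev. Lett. 70 (1993) 548; Phys. Rev. A 49 (1994) 4110.

[12] C. Ling, J. Nie, L. Qi, Y. Ye, Biquadratic optimization over unit spheres and semidefinite programming relaxations, SIAM J. Optim. 20 (2010) 1286.

[13] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

[14] T. J. Schaefer, The complexity of satisfiability problems, Proc. 10th ACM STOC (1978) 216; M. R. Garey, D. S. Johnson, *Computers and Intractability*, Freeman, 1979, problem LO4.
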